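\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\bw}[1]{\textstyle\bigwedge^{#1}}

\title[A Reider-Type Criterion with a Linear Bound]{Syzygies of Polarized Abelian Surfaces:\\ A Reider-Type Criterion with a Linear Bound}
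\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Song and Wang proved that if $p\ge1$ and $L^2=2d>2(p+2)^2$, then a polarization $L$ on a complex abelian surface fails Property $N_p$ exactly when there is an elliptic curve of degree at most $p+2$. We prove a Reider-type theorem under a bound that is linear in $p$: if $d\ge C(p+2)$ and $L$ fails Property $N_p$, then there is a curve of degree at most $p+2+C(p+2)^2/d$. Here $C$ is an absolute constant, and the error term is optimal up to its value. We also extend the exact criterion by elliptic curves to $d\ge C(p+2)^{7/4}$, provided that the degrees of the non-elliptic curves exceed $p+2$ by a small margin.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
A line bundle $N$ \emph{separates} a finite subscheme $Z$ if $H^0(N)\to H^0(N|_Z)$ is onto, and it is \emph{$(m-1)$-very ample} if it separates all subschemes of length $m$. Reider's method \cite{Rei} traces a failure of this property to a curve of small degree. On an abelian surface, \cite[Theorem~2.1]{BS} reads as follows.

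\begin{proposition}[Reider, Beltrametti--Sommese]\label{BS}
Let $N$ be an ample line bundle on an abelian surface with $N^2>4m$. Suppose that $N$ does not separate a subscheme $Z$ of length $m$. Then there is an effective divisor $D$ with
\begin{equation}\label{eq:BS}
N\cdot D\le m+D^2,\qquad N\cdot D<2m,
\end{equation}
which contains a subscheme of $Z$ not separated by $N$.
\end{proposition}

Throughout, $(X,L)$ is a polarized complex abelian surface, $p\ge0$ is an integer, and
\[
L^2=2d,\qquad \beta=\frac{(p+2)^2}{d}.
\]
If $d>2(p+2)$ and $L$ is not $(p+1)$-very ample, then Proposition~\ref{BS} and the Hodge index theorem give a curve of degree at most $p+2+2\beta$. Property $N_p$ implies $(p+1)$-very ampleness. Our main result says that, up to constants, the same conclusion already follows from the failure of Property $N_p$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following properties.
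\begin{itemize}
\item[(1)] Suppose that $d\ge C(p+2)$. If $L\cdot D>p+2+C\beta$ for every curve $D\subset X$, then $L$ satisfies Property $N_p$.
\item[(2)] Suppose that $d\ge C(p+2)^{7/4}$, and that $L\cdot D>p+2+C\beta^4$ for every non-elliptic curve $D\subset X$. Then $L$ satisfies Property $N_p$ if and only if $L\cdot E\ge p+3$ for every elliptic curve $E\subset X$.
\end{itemize}
\end{theorem}

In part~(1), the term $C\beta$ cannot be replaced by $\beta/2$, however large $d/(p+2)$ is. In part~(2), some hypothesis on non-elliptic curves is needed when $d$ is subquadratic in $p$. Both facts are shown in Example~\ref{sharp}. The margin $C\beta^4$ in part~(2) is at most $(p+2)/C^3$.

The criterion by elliptic curves goes back to K\"uronya and Lozovanu \cite{KL}. They proved that it is necessary for $d\ge 2p+3$ \cite[Theorem~4.1]{KL} and sufficient for $d\ge\frac52(p+2)^2$. After improvements by Ito \cite{Ito} and, under a divisibility hypothesis, by Rojas \cite{Roj}, Li, Song and Wang \cite[Theorem~1.2]{LSW} established it on every abelian surface for $p\ge1$ and $d>(p+2)^2$. All these results require $\beta<1$, whereas Theorem~\ref{main}(1) allows $\beta$ to grow linearly with $p$. A non-elliptic curve has degree at least $2\sqrt d$, so Theorem~\ref{main}(2) contains the theorem of \cite{LSW} for $p\ge C^4$. We have not optimized $C$, and for small $p$ the bound of \cite{LSW} remains better.

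If the curves of small degree belong to a single elliptic fibration, the exact criterion holds under an explicit linear bound.

\begin{theorem}\label{main2}
Suppose that $d\ge256(p+2)$, and that the curves of degree less than $8(p+2)$, if there are any, are translates of one elliptic curve. Then $L$ satisfies Property $N_p$ if and only if $L\cdot E\ge p+3$ for every elliptic curve $E\subset X$.
\end{theorem}

Our main tool derives syzygies of $L$ from the higher very ampleness of its summands.

\begin{theorem}\label{main3}
The line bundle $L$ satisfies Property $N_p$ in each of the following cases.
\begin{itemize}
\item[(1)] $L=N+A$, where $N$ is $(p+1)$-very ample, $A$ is nef, and $N-A$ is not nef.
\item[(2)] $L=N_1+\dots+N_r$, where each $N_i$ is ample and $(m_i-1)$-very ample, no $2N_i-L$ is nef, and $\sum m_i\ge p+1$.
\end{itemize}
\end{theorem}

\subsection{Outline of the proofs}
Let $M$ be the kernel bundle of $L$. Following Voisin \cite{Voi} and Ein--Lazarsfeld \cite{EL}, we compute the cohomology of twists of $\bigwedge^mM$ on Hilbert schemes of points. Agostini \cite{Ago} carried this method over to surfaces. There it depends on vanishing theorems for symmetric powers of dual tautological bundles, which he obtained for at most four points. We prove a global vanishing of this kind for any number of points. The proof combines Haiman's theorem \cite{Hai} with a filtration by secant varieties. For related filtrations, see Scala \cite{Sca15} and, on curves, Ein--Niu--Park \cite{ENP}. The Eagon--Northcott and Buchsbaum--Rim complexes then give Theorem~\ref{main3}.

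To apply Theorem~\ref{main3} one has to decompose $L$, and the curves of small degree supply the summands. The lattice that they span is fine enough for the rounding to cost only $O(\beta)$ in degree. When there are no curves of small degree, we use a multiplier ideal on $X^{p+2}$. This strategy is due to Lazarsfeld--Pareschi--Popa \cite{LPP}; we obtain a linear bound by taking a determinantal ideal.

For Theorem~\ref{main}(2), nothing may be lost on elliptic curves. We therefore round inside a polyhedral cone, and we allow a summand to fail very ampleness by one point along elliptic curves. The resulting error terms are semihomogeneous. As in \cite{LSW}, their cohomology is read off from the first Chern class.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains background. The vanishing theorem is proved in Section~\ref{sec:van}, and Theorem~\ref{main3} in Section~\ref{sec:dec}. Section~\ref{sec:nadel} treats surfaces without curves of small degree, and Section~\ref{sec:ell} treats borderline elliptic curves. Theorems~\ref{main} and~\ref{main2} are proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} gives examples and states what remains open.

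\medskip
\noindent\textbf{Conventions.} The ground field is $\mathbb C$. Curves are integral, and \emph{degree} means $L$-degree. Line bundles are often written additively, and $\equiv$ denotes numerical equivalence. Every line bundle is $(-1)$-very ample. All constants implied by $O(\cdot)$ are absolute and do not depend on $C$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Positive complexes and the kernel bundle}
Call $\mathcal F\in D^b(X)$ \emph{positive} if $H^i(\mathcal F\otimes\alpha)=0$ for all $i>0$ and all $\alpha\in\Pic^0(X)$. For sheaves this is the condition $\mathrm{IT}(0)$. The next lemma is a form of the preservation of vanishing of Pareschi and Popa \cite{PP}.

\begin{lemma}\label{tensor}
The derived tensor product of positive complexes is positive.
\end{lemma}
\begin{proof}
By base change, $\mathcal F$ is positive if and only if its Fourier--Mukai transform $\widehat{\mathcal F}$ has no cohomology sheaves in positive degrees. Now use the isomorphism $R\Gamma(X,\mathcal F\otimes\mathcal G)\simeq R\Gamma(\widehat X,\widehat{\mathcal F}\otimes(-1)^*\widehat{\mathcal G})[2]$ given by \cite[(3.7)]{Muk81}.
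\end{proof}

Whenever we use the kernel bundle $M=\ker(H^0(L)\otimes\cO_X\to L)$, we assume that $L$ is globally generated. Property $N_p$ holds if $H^1(\bigwedge^nM\otimes L^{h})=0$ for $1\le n\le p+1$ and $h\ge1$; see \cite[Proposition~2.1]{LSW}. By Lemma~\ref{tensor}, it is enough that
\begin{equation}\label{eq:goal}
\bw{n}M\otimes L\quad\text{is positive for }1\le n\le p+1.
\end{equation}

\subsection{Numerical classes and semihomogeneous bundles}
A class $D\in\NS(X)_{\mathbb R}$ is nef if and only if $D^2\ge0$ and $L\cdot D\ge0$. Effective divisors are nef. Write $D\le D'$ if $D'-D$ is nef. For nef classes $D,D'$ and an ample class $P$, this description and the Hodge index theorem give
\begin{equation}\label{eq:hodge}
D\le\frac{L\cdot D}{d}\,L,\qquad D\cdot D'\le\frac{2(P\cdot D)(P\cdot D')}{P^2}.
\end{equation}

For a vector bundle $\mathcal E$, put $\delta(\mathcal E)=c_1(\mathcal E)/\operatorname{rk}\mathcal E$. Semihomogeneous bundles are slope-semistable. They are closed under tensor products, exterior powers, pullback by homomorphisms, and Fourier--Mukai transforms that are locally free. A semihomogeneous bundle with $\delta$ ample is positive. See \cite{Muk78} and \cite[\S\S2.4--2.5]{LSW}.

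\subsection{Hilbert schemes}
The Hilbert scheme $X^{[m]}$ is smooth of dimension $2m$, with trivial canonical bundle. Let $\rho\colon X^{[m]}\to X^{(m)}$ be the Hilbert--Chow morphism, and let $\cZ\subset X\times X^{[m]}$ be the universal subscheme, with ideal $\cI$. A line bundle $N$ gives a tautological bundle $N^{[m]}$ of rank $m$. It also gives the descent $N^{(m)}$ of $N^{\boxtimes m}$ to $X^{(m)}$, which we pull back to $X^{[m]}$ without changing notation. We put $\lambda=\det L^{[m]}$, so that
\[
\lambda=\det N^{[m]}\otimes(L-N)^{(m)}.
\]

\begin{theorem}[Haiman]\label{haiman}
Let $U=\Spec R$ be a smooth affine surface. For $l\ge0$, the bundle $(\cO^{[m]})^{\otimes l}$ on $U^{[m]}$ has no higher cohomology. Its sections are generated by $R^{\otimes l}$ as a module over the ring $S^mR=\cO(U^{(m)})$.
\end{theorem}

For $U=\mathbb A^2$ this is the $\mathfrak S_m$-invariant part of \cite[Theorem~2.1]{Hai}. The general case follows because the statement is \'etale local on $U^{(m)}$; see also \cite{Sca09}. The theorem passes to direct summands, such as products of symmetric and exterior powers.

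Let $\Sigma\subset X^{m+1}$ be the union of the diagonals $\Delta_i=\{x_0=x_i\}$, $1\le i\le m$. The group $\mathfrak S_m$ permutes $x_1,\dots,x_m$. The following description is well known; compare \cite{Voi,LPP,Ago}.

\begin{lemma}\label{voisin}
For a line bundle $P$ on $X$,
\[
R\Gamma(X,\bw mM\otimes P)\simeq R\Gamma\bigl(\cI_\Sigma\otimes(P\boxtimes L^{\boxtimes m})\bigr)^{\rm sgn}\simeq R\Gamma\bigl(X\times X^{[m]},\cI\otimes(P\boxtimes\lambda)\bigr).
\]
If $P$ is ample, this is $R\Gamma\bigl(X^{[m]},[H^0(P)\otimes\cO\to P^{[m]}]\otimes\lambda\bigr)$, with the two-term complex in degrees $0$ and $1$.
\end{lemma}
\begin{proof}
We have $\cI_\Sigma=\bigotimes\cI_{\Delta_i}$. By the K\"unneth formula, the derived direct image of $\cI_\Sigma\otimes(\cO\boxtimes L^{\boxtimes m})$ on the first factor is $M^{\otimes m}$. This gives the first isomorphism.

Over $U\times U^{[m]}$, Theorem~\ref{haiman} shows that $\det\cO^{[m]}$ and its restriction to $\cZ$ have no higher cohomology, and that restriction is onto on sections. The sections of $\det\cO^{[m]}$ are $R\otimes\bigwedge^mR$, and such a section vanishes on $\cZ$ exactly when it vanishes on $\Sigma$. This gives the second isomorphism. For the last assertion, push forward to $X^{[m]}$.
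\end{proof}

We also use the nested Hilbert scheme $Y=X^{[m-1,m]}$; see \cite{ES,Add,Son}. It is smooth, and it is the blow-up $\sigma\colon Y\to X\times X^{[m-1]}$ of $\cZ$. Its exceptional divisor $G$ satisfies
\[
K_Y=G,\qquad R\sigma_*\cO_Y=\cO,\qquad R\sigma_*\cO_Y(-G)=\cI.
\]
Let $x\colon Y\to X$ and $\pi\colon Y\to X^{[m]}$ be the projections. Since the universal subscheme has rational singularities, $R\pi_*x^*P=P^{[m]}$. Omitting pullbacks, there is an exact sequence
\begin{equation}\label{eq:nested}
0\to x^*N(-G)\to N^{[m]}\to N^{[m-1]}\to0.
\end{equation}
Taking determinants for $N=L$ and applying Lemma~\ref{voisin}, we get
\begin{equation}\label{eq:voisin2}
H^i(X,\bw{m-1}M\otimes L\otimes\alpha)\simeq H^i(X^{[m]},\alpha^{[m]}\otimes\lambda).
\end{equation}

\section{A vanishing theorem on the Hilbert scheme}\label{sec:van}

\subsection{Vanishing below the middle degree}

\begin{lemma}\label{middle}
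Let $B$ be a line bundle that is not nef. Let $P_1,\dots,P_c$ be line bundles, all but at most $k$ of which are numerically equivalent to $0$ or to $B$. Put $\mathcal E=B^{(j)}\otimes P_1^{[j]}\otimes\dots\otimes P_c^{[j]}$. Then $H^t(X^{[j]},\mathcal E)=0$ for $t<j-k$.
\end{lemma}

\begin{proof}
\emph{Step 1: configuration spaces.} Let $F_a\subset X^a$ be the set of tuples of distinct points. Let $\mathcal Q=Q_1\boxtimes\dots\boxtimes Q_a$, where all but at most $k$ of the line bundles $Q_i$ are numerically positive multiples of $B$. We claim that
\begin{equation}\label{eq:conf}
H^t(F_a,\mathcal Q)=0\qquad\text{for }t<a-k.
\end{equation}
A line bundle that is not nef has no sections, so this vanishing holds on $X^a$ by the K\"unneth formula.

The complement of $F_a$ is stratified by copies of $F_{a'}$ with $a'<a$. Such a stratum has trivial normal bundle of rank $2(a-a')$. Hence $\mathcal Q$ has a single local cohomology sheaf along it, in degree $2(a-a')$, with an exhaustive increasing filtration by copies of $\mathcal Q|_{F_{a'}}$. This restriction is again of the type considered. By induction on $a$, the cohomology with supports in the stratum vanishes in degrees less than $2(a-a')+a'-k$, and so in degrees at most $a-k$. The long exact sequence of local cohomology proves \eqref{eq:conf}.

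\emph{Step 2: the Hilbert scheme.} For a partition $j=s_1+\dots+s_a$, let $T\subset X^{[j]}$ be the locus of subschemes supported at $a$ points with these multiplicities. It has codimension $j-a$ \cite{Bri}. It suffices to prove $H^t_T(\mathcal E)=0$ for $t<j-k$.

Let $W\subset\prod X^{[s_i]}$ be the open set of tuples of disjoint subschemes. The union map $W\to X^{[j]}$ is \'etale. The preimage of $T$ is $\widetilde T=F_a\times\Pi$, where $\Pi$ is the product of the punctual Hilbert schemes at the origin. The permutations of equal parts act freely on $W$, and the map from the quotient to $X^{[j]}$ is an isomorphism over $T$. Thus $H^t_T(\mathcal E)$ is a direct summand of $H^t_{\widetilde T}(W,\mathcal E)$.

The sheaf $\mathcal H^b_{\widetilde T}(\cO_W)$ vanishes for $b<j-a$. It is the restriction of a sheaf on $\prod X^{[s_i]}$ that is equivariant for the translation action of $X^a$. Filter it by the annihilators of the powers of the ideal of $X^a\times\Pi$. The quotients are equivariant sheaves on $X^a\times\Pi$, hence pullbacks from $\Pi$.

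On $W$ we have $P^{[j]}=\bigoplus_iP^{[s_i]}$. Let $\mathcal S$ be a pullback from $\Pi$. Filtering by powers of the ideal of the $i$-th point $x_i$ gives a finite filtration of $\mathcal S\otimes P^{[s_i]}$ with quotients $x_i^*P\otimes\mathcal S'$, where $\mathcal S'$ is again equivariant. Moreover, $B^{(j)}$ restricts to $B^{s_1}\boxtimes\dots\boxtimes B^{s_a}$. It follows that $\mathcal H^b_{\widetilde T}(\mathcal E)$ has an exhaustive increasing filtration with quotients $\mathcal Q\boxtimes\mathcal S$, with $\mathcal Q$ as in Step~1. By \eqref{eq:conf}, it has no cohomology in degrees less than $a-k$. Since $(j-a)+(a-k)=j-k$, we are done.
\end{proof}

\subsection{The secant filtration}

\begin{proposition}\label{van}
Let $A,N,N'$ be line bundles such that $N'\equiv N$, the class $N-A$ is not nef, and $H^1(A)=H^2(A)=0$. Then, for $l\ge1$,
\[
H^t\bigl(X^{[m]},N'^{[m]}\otimes S^{l-1}N^{[m]}\otimes(-A)^{(m)}\bigr)=0\qquad\text{for }t<2m-l.
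\]
\end{proposition}

\begin{proof}
We first work over an affine open set $U=\Spec R\subset X$ on which $N$ and $N'$ are trivialized.

\emph{Step 1: the secant divisor.} Let $T_j\to U^{[j]}$ be the vector bundle of pairs $(Z,\xi)$ with $\xi\in H^0(\cO_Z)^*\subset R^*$. Its functions of degree $k$ in $\xi$ are the sections of $S^k\cO^{[j]}$. The determinant of the bilinear form $(a,b)\mapsto\xi(ab)$ on $\cO_Z$ defines a divisor $\mathcal D_j\subset T_j$. Its ideal sheaf is the pullback of $(\det\cO^{[j]})^2$, generated in degree $j$.

For reduced $Z$ and $\xi=\sum\xi_i\ev_{x_i}$, the equation of $\mathcal D_j$ is $\prod\xi_i=0$. The divisor does not contain the fiber over any curvilinear $Z$, and the other subschemes form a locus of codimension at least two. Hence $\mathcal D_j$ is reduced, and the pairs with $Z$ reduced are dense in it.

Let $K_j\subset H^0(T_j,\cO)$ and $K'_j\subset H^0(T_j,\cO^{[j]})$ consist of the sections that vanish on $\mathcal D_j$. In particular, $K_0=\mathbb C$ and $K_0'=0$. Theorem~\ref{haiman} has two consequences.
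\begin{itemize}
\item[(a)] The map $R\otimes K_j\to K'_j$ is onto. We denote its kernel by $K''_j$.
\item[(b)] The vector space $K_j$ is spanned by the functions
\[
\det\bigl(\xi(a_ib_k)\bigr)_{1\le i,k\le j}\prod\nolimits_\nu\xi(c_\nu),\qquad a_i,b_k,c_\nu\in R.
\]
Indeed, coefficients in $S^jR$ can be absorbed into $a_1\wedge\dots\wedge a_j$.
\end{itemize}
By (b), each element of $K_j$ extends to a polynomial function of $\xi\in R^*$ that vanishes on all combinations of fewer than $j$ point evaluations.

\emph{Step 2: the filtration.} View $F=H^0(T_m,\cO^{[m]})$ as a ring of functions $f(Z,\xi,x)$ with $x\in Z$. By Theorem~\ref{haiman}, each $f$ is a polynomial in the functions $\xi(a)$ and $a(x)$, for $a\in R$, with coefficients in $S^mR$. Let $F^j\subset F$ consist of the functions that vanish whenever $Z$ is reduced and $\xi$ is supported at fewer than $j$ points. Thus $F^0=F$ and $F^{m+1}=0$.

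Given $f\in F^j$, restrict it to the triples with $Z=Z_1\sqcup Z_2$ and $(Z_1,\xi)\in T_j$. According as $x\in Z_1$ or $x\in Z_2$, the polynomial expression for $f$ gives elements
\[
f'\in K'_j\otimes S^{m-j}R,\qquad f''\in R\otimes K_j\otimes S^{m-j-1}R.
\]
The second is absent if $j=m$. Both vanish exactly when $f\in F^{j+1}$. The same polynomial expression shows that the restriction of $f''$ to $\{x\in Z_1\}$ is a specialization of $f'$. Hence $f'=0$ implies $f''\in K''_j\otimes S^{m-j-1}R$. We claim that this gives an exact sequence
\begin{equation}\label{eq:secant}
0\to K''_j\otimes S^{m-j-1}R\to F^j/F^{j+1}\to K'_j\otimes S^{m-j}R\to0.
\end{equation}

Two surjectivity statements remain to be checked. Extend $\kappa\in R\otimes K_j$ to $\tilde\kappa\in F^j$ by Step~1, and take $f=s\tilde\kappa$ with $s\in S^mR$. Then $f'$ and $f''$ are the images of $s\kappa$. The ring $S^jR\otimes S^{m-j}R$ is generated by $S^jR$ and $S^mR$, because a ring of symmetric tensors is generated by the sums $\sum a(x_i)$. By (a), the elements $f'$ therefore span $K'_j\otimes S^{m-j}R$. If $\kappa\in K''_j$, then $f'=0$. As $K_j''$ is a module over $R\otimes S^jR$, the same argument shows that these $f''$ span $K''_j\otimes S^{m-j-1}R$. This proves \eqref{eq:secant}.

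\emph{Step 3: cohomology.} The maps in \eqref{eq:secant} are restriction maps, so they glue over $X^{(m)}$. Take the part of degree $l-1$ in $\xi$ and twist by $(-A)^{(m)}$. For $j\le l-1$, put
\[
B=N-A,\quad B'=N'-A,\quad \mathcal E_j=B^{(j)}\otimes(\det\cO^{[j]})^2\otimes S^{l-1-j}N^{[j]}.
\]
By Theorem~\ref{haiman} and (a), no higher direct images occur under the Hilbert--Chow morphisms. So the complex computing the cohomology in the proposition is an iterated extension of the complexes
\begin{align*}
&R\Gamma(X^{[j]},N'^{[j]}\otimes\mathcal E_j)\otimes R\Gamma\bigl(X^{(m-j)},(-A)^{(m-j)}\bigr),\\
&R\Gamma\bigl(X\times X^{[j]},\cI\otimes(B'\boxtimes\mathcal E_j)\bigr)\otimes R\Gamma\bigl(X^{(m-j-1)},(-A)^{(m-j-1)}\bigr).
\end{align*}
The bundle $(-A)^{(i)}$ has cohomology only in degree $2i$.

In the first line, Lemma~\ref{middle} with $k=l-j$ puts the first factor in degrees at least $2j-l$. For the second line, Lemma~\ref{middle} with $k=l-1-j$ puts the cohomology of $\mathcal E_j$ and of $B'^{[j]}\otimes\mathcal E_j$ in degrees at least $2j-l+1$. Since $H^0(B')=0$, the sequence $0\to\cI\to\cO\to\cO_{\cZ}\to0$ puts the first factor in degrees at least $2j-l+2$. In both lines the total degree is at least $2m-l$.
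\end{proof}

\begin{corollary}\label{dual}
Let $A$ and $N$ be as in Proposition~\ref{van}, and let $i>l\ge0$.
\begin{itemize}
\item[(i)] $H^i\bigl(X^{[m]},(S^lN^{[m]})^\vee\otimes A^{(m)}\bigr)=0$.
\item[(ii)] If $\alpha\in\Pic^0(X)$ and $A\otimes\alpha$ has no higher cohomology, then
\[
H^i\bigl(X^{[m]},\alpha^{[m]}\otimes(S^lN^{[m]})^\vee\otimes A^{(m)}\bigr)=0.
\]
\end{itemize}
\end{corollary}

\begin{proof}
For $l=0$, (i) follows from $R\rho_*\cO=\cO$. For $l\ge1$ it is Serre dual to a direct summand of the vanishing in Proposition~\ref{van}, with $N'=N$.

For (ii), work on $Y=X^{[m-1,m]}$ with $x^*\alpha$ in place of $\alpha^{[m]}$. Sequence \eqref{eq:nested} gives
\[
0\to(S^lN^{[m-1]})^\vee\to(S^lN^{[m]})^\vee\to K_Y\otimes(x^*N\otimes S^{l-1}N^{[m]})^\vee\to0.
\]
Tensor it with $x^*\alpha\otimes A^{(m)}$. The cohomology of the first term is
\[
H^*(X,A\otimes\alpha)\otimes H^*\bigl(X^{[m-1]},(S^lN^{[m-1]})^\vee\otimes A^{(m-1)}\bigr),
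\]
which vanishes in degrees greater than $l$ by (i). The last term is zero if $l=0$. Otherwise, by Serre duality on $Y$, its $H^i$ is dual to the group in Proposition~\ref{van} with $N'=N\otimes\alpha^{-1}$ and $t=2m-i$.
\end{proof}

\section{Decompositions of the polarization}\label{sec:dec}

Let $N$ be ample, and put $H=H^0(N)$ and $Q=N^{[m]}$. The evaluation map $\ev\colon H\otimes\cO\to Q$ has Eagon--Northcott and Buchsbaum--Rim complexes
\begin{align}
\cdots\to\mathcal A_1\to\mathcal A_0\to\det Q&\to0,&\mathcal A_l&=\bw{m+l}H\otimes(S^lQ)^\vee,\label{eq:EN}\\
\cdots\to\mathcal B_1\to\mathcal B_0\to H\otimes\cO\to Q&\to0,&\mathcal B_l&=\bw{m+1+l}H\otimes(S^lQ\otimes\det Q)^\vee.\label{eq:BR}
\end{align}
Both are exact if $N$ is $(m-1)$-very ample \cite[Appendix~B.2]{Laz}. Twists of $N$ by $\Pic^0(X)$ are translates of $N$, so they have the same very ampleness properties.

\begin{proposition}\label{dec}
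Let $N$ be ample, and suppose that $2N-L$ is not nef.
\begin{itemize}
\item[(1)] If $L-N$ is nef and $N$ is $n$-very ample, then $\bigwedge^nM\otimes L$ is positive.
\item[(2)] If $L-N$ is ample and $N$ is $(m-1)$-very ample, then $\bigwedge^mM\otimes N$ is positive.
\end{itemize}
\end{proposition}

\begin{proof}
Put $A=L-N$.

(1) Fix $\alpha\in\Pic^0(X)$. A general twist of a nef line bundle has no higher cohomology. Keeping $L$ fixed and replacing $N$ by a general twist, we may therefore assume this for both $A$ and $A\otimes\alpha$. Take $m=n+1$ and tensor \eqref{eq:EN} with $\alpha^{[m]}\otimes A^{(m)}$. This is a resolution of $\alpha^{[m]}\otimes\lambda$. By Corollary~\ref{dual}(ii), its $l$-th term has no cohomology above degree $l$. We conclude by \eqref{eq:voisin2}.

(2) The case $m=0$ is clear. Otherwise, Lemma~\ref{voisin} identifies the cohomology of $\bigwedge^mM\otimes N$ with that of $\ker(\ev)\otimes\lambda$. This bundle is resolved by the bundles $\mathcal B_l\otimes\lambda$, which are sums of copies of $(S^lQ)^\vee\otimes A^{(m)}$. By Corollary~\ref{dual}(i), it has no higher cohomology. The same applies to every twist of $N$.
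\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The bundle $L$ is globally generated. In (1), translate an effective divisor in the class of $A$ away from a given point. In (2), $L$ is a sum of at least two ample bundles.

In case (1), Proposition~\ref{dec}(1) gives \eqref{eq:goal}. In case (2), write $n=\sum n_i$ with $0\le n_i\le m_i$. Then $\bigwedge^nM\otimes L$ is a direct summand of $\bigotimes_i(\bigwedge^{n_i}M\otimes N_i)$, which is positive by Proposition~\ref{dec}(2) and Lemma~\ref{tensor}.
\end{proof}

\section{Surfaces without curves of small degree}\label{sec:nadel}

The polarization may have no decomposition at all. The following rough estimate covers that situation.

\begin{proposition}\label{nadel}
If $L$ is $(16(n+3)-1)$-very ample, then $\bigwedge^nM\otimes L$ is positive.
\end{proposition}

\begin{proof}
Let $F$ be the direct image of $L$ under multiplication by $2$. It has rank $16$ and $c_1(F)\equiv4L$. By hypothesis, $H^0(F)\to H^0(F|_W)$ is onto for every subscheme $W$ of length $n+3$.

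On $X^{n+1}$, let $\mathcal P$ be the direct sum of the bundle of $1$-jets of $F$ at $x_0$ and the bundles $x_i^*F$, $1\le i\le n$. Let $\mathfrak a$ be the ideal of maximal minors of $H^0(F)\otimes\cO\to\mathcal P$, and let $\mathcal J=\mathcal J(\mathfrak a^{1/16})$ be its multiplier ideal. Then $\mathfrak a\otimes\det\mathcal P$ is globally generated, and
\[
\tfrac1{16}\det\mathcal P\equiv\tfrac34x_0^*L+\tfrac14\sum\nolimits_{i\ge1}x_i^*L.
\]
By Nadel vanishing \cite[\S9.4]{Laz}, $\mathcal J\otimes((L\otimes\alpha)\boxtimes L^{\boxtimes n})$ has no higher cohomology for $\alpha\in\Pic^0(X)$. By Lemma~\ref{voisin}, it suffices to prove that $\mathcal J\subset\cI_\Sigma$, and that $\mathcal J$ contains the alternating sections of $\cI_\Sigma$ over $U^{n+1}$. Here $U=\Spec R$ is any affine open set on which $F$ is trivial.

Let $v$ be a divisorial valuation centered on $U^{n+1}$, with valuation ring $\cO_v$ and log discrepancy $a(v)$. Each point $x_i$ defines a surjection from $S=R\otimes\cO_v$ to $\cO_v$, with kernel $I_i$. Put $I=\bigcap_{i\ge1}I_i$ and $J=S/I_0^2$; the module $J$ is free of rank $3$ over $\cO_v$. Define
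\begin{align*}
c_i&=\len S/(I_0+I_i),& c&=\len S/(I_0+I),\\
\ell&=\len J/IJ,& \ell_0&=\len\operatorname{coker}(S\to\cO_v^{\,n}).
\end{align*}
The image of $S\to J\oplus\cO_v^{\,n}$ is the ring of a flat family of subschemes of length $n+3$. The surjectivity property of $F$ therefore gives
\[
v(\mathfrak a)=16(\ell_0+\ell).
\]
For the order of vanishing along $\Delta_i$ we have $\ell_0=0$ and $\ell=a(v)=2$. Hence $\mathcal J\subset\cI_\Sigma$.

The alternating sections of $\cI_\Sigma$ are generated by the determinants $f=\det(g_k(x_i)-g_k(x_0))$ with $g_k\in R$. These are maximal minors of evaluation at $x_0,\dots,x_n$, so $v(f)\ge\ell_0+c$. To prove $f\in\mathcal J$ it is thus enough to check, for all $v$, that
\begin{equation}\label{eq:klt}
\ell<c+a(v).
\end{equation}
The $\Delta_i$ are cut out by disjoint pairs of local coordinates, so $a(v)\ge2\sum c_i$. Multiplication by $g\in S$ on $J$ has cokernel of length $3v(g(x_0))$. Hence $\ell\le3c$. Also $c\le\sum c_i$, since $I\supset\prod I_i$. This proves \eqref{eq:klt} unless $c=\sum c_i>0$.

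In that case, assume $c_1>0$. Choose $g\in\prod_{i\ge2}I_i$ with $v(g(x_0))=\sum_{i\ge2}c_i$. Then $gI_1\subset I$ and $\len J/I_1J=2c_1$. Therefore $\ell\le2c_1+3\sum_{i\ge2}c_i<3c\le c+a(v)$.
\end{proof}

\section{Borderline elliptic curves}\label{sec:ell}

A line bundle $N$ of degree $m$ on an elliptic curve is not $(m-1)$-very ample. We show that it can nevertheless serve as a summand of $L$.

\begin{proposition}\label{ell}
Let $m\ge2$, $m'\ge0$ and $n=2m+m'$. Let $N$ be a line bundle such that:
\begin{itemize}
\item[(a)] $N$ and $L-2N$ are ample, $L-4N$ is not nef, and $N^2\ge8m$;
\item[(b)] $L-2N$ is $(m'-1)$-very ample;
\item[(c)] every nonzero effective divisor satisfying \eqref{eq:BS} is an elliptic curve $E$ with $N\cdot E=m$ and $n+2\le L\cdot E\le md/(4n)$.
\end{itemize}
Then $\bigwedge^nM\otimes L$ is positive.
\end{proposition}

In this section, $E$ ranges over the finitely many elliptic subgroups with $N\cdot E=m$. Write $e=L\cdot E$, and let $f\colon X\to X/E$ be the quotient map, with fibers $E_y$. By (c), $d\ge8e$, so $L-E$ is ample. The bundle $f_*L$ has rank $e$ and degree $d$. Put $M_E=\ker(f^*f_*L\to L)$. We obtain
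\begin{equation}\label{eq:ME}
0\to M'_E\to M\to M_E\to0,\qquad\delta(M'_E)=-\frac{d}{d-e}E,\quad\delta(M_E)=\frac{dE-L}{e-1}.
\end{equation}
Up to pullback by an isogeny and twisting by a line bundle, $M'_E$ and $M_E$ are the Fourier--Mukai transforms of $L(-E)$ and of the line bundle $L|_E(-0)$ on $E$. Hence both are semihomogeneous.

\begin{lemma}\label{cone}
The complex $\mathcal K$ in the exact triangle
\[
\mathcal K\to\bw mM\otimes N\to\bigoplus\nolimits_E\bw mM_E\otimes N
\]
is positive.
\end{lemma}

\begin{proof}
The hypotheses are invariant under twisting $N$, so it suffices to prove $H^i(\mathcal K)=0$ for $i>0$. We use the notation of \eqref{eq:BR}. Since $N^2\ge8m$, both $N-E$ and $N-2E$ are ample. In particular, $H\to H^0(N|_{E_y})$ is onto.

\emph{Step 1: the degeneracy locus.} Let $Y_E\subset X^{[m]}$ be the relative symmetric product of $f$. Let $B_E\subset Y_E$ consist of the divisors in the linear systems $|N|_{E_y}|$. It is a $\PP^{m-1}$-bundle $g\colon B_E\to X/E$. The $Y_E$ are pairwise disjoint, because $E\cdot E'\le2m^2/N^2<m$ by \eqref{eq:hodge}. By Proposition~\ref{BS} and (c), the map $\ev$ drops rank exactly on $B=\bigsqcup B_E$, and there its corank is one.

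Fix $Z\in B_E$, with $Z\subset E_y$. Let $\xi$ be a nonzero functional on $N|_Z$ that kills $H$. Let $\theta$ be an equation of $E_y$, and let $s_0\in H$ cut out $Z$ on $E_y$. Then $\theta$ and $s_0$ give a basis of $I_Z/I_Z^2$. Every $s\in H^0(I_Z\otimes N)$ has the form $cs_0+\theta s'$ with $c\in\mathbb C$. The derivative of $\ev$ sends it to the cotangent vector
\[
\psi\longmapsto\xi\bigl(c\,\psi(s_0)+s'\psi(\theta)\bigr),\qquad\psi\in\operatorname{Hom}(I_Z,\cO_Z).
\]
As $N$ separates the proper subschemes of $Z$, the kernel of $\xi$ contains no nonzero submodule. So this cotangent vector vanishes exactly when $c=0$ and $s'|_Z=0$. The derivative thus has rank $m$, which is the codimension of $B$, and kernel
\[
\mathcal X_Z=\theta\cdot H^0(I_Z\otimes N(-E_y)).
\]

It follows that the zero scheme of $H\otimes\cO(-1)\to\cO$ on $\PP(Q)$ is smooth and maps isomorphically to $B$. Let $\mathcal C$ be the restriction of $\cO(1)$ to it. The Koszul homology sheaves are the exterior powers of the excess bundle $\mathcal X\otimes\mathcal C^{-1}$. The complex \eqref{eq:BR} is the direct image of this Koszul complex twisted by $\cO(1)$. Placing $Q$ in position $0$, its homology sheaves are therefore
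\[
\mathcal H_0=\mathcal C,\qquad\mathcal H_i=\bw i\mathcal X\otimes\mathcal C^{1-i}.
\]

\emph{Step 2: reduction to the excess bundle.} Lemma~\ref{voisin} holds along the fibers of $f$, compatibly with restriction, and gives
\[
R\Gamma(X,\bw mM_E\otimes N)\simeq R\Gamma\bigl(Y_E,[f_*N\to Q]\otimes\lambda\bigr).
\]
On $Y_E$ the map $f_*N\to Q$ is injective, with cokernel $\mathcal C|_{B_E}$. Comparing with Lemma~\ref{voisin} on $X^{[m]}$, we get $R\Gamma(\mathcal K)\simeq R\Gamma(\ker(\ev)\otimes\lambda)$. The complex $\cdots\to\mathcal B_0\to\ker(\ev)\to0$, with $\ker(\ev)$ in degree $0$, has cohomology $\mathcal H_i$ in degree $1-i$ for $i\ge1$. By Corollary~\ref{dual}(i), it remains to show that
\begin{equation}\label{eq:excess}
H^t(B_E,\mathcal H_i\otimes\lambda)=0\qquad\text{for }t\ge i\ge1.
\end{equation}

\emph{Step 3: proof of \eqref{eq:excess}.} There is an exact sequence $0\to g^*\mathcal W\to\mathcal X\to\mathcal T\to0$. Here $\mathcal W_y=H^0(N(-2E_y))$, and $\mathcal T\subset g^*f_*N$ is the tautological line subbundle. On a fiber of $g$ we have $\mathcal T\simeq\mathcal C\simeq\cO(-1)$ and $\lambda\simeq\cO(e-m)$, with $e>m$. So $\mathcal H_i\otimes\lambda$ has no higher direct images under $g$. This proves \eqref{eq:excess} for $t\ge2$.

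For $t=i=1$, let $E^\perp$ be the complement of $E$ with respect to $N$. Its translations preserve $B_E$. After the isogeny $E^\perp\to X/E$, of degree $\kappa=E\cdot E^\perp$, the bundle $B_E$ becomes $\PP^{m-1}\times E^\perp$. Along $E^\perp$, the bundle $\mathcal T$ has degree $N\cdot E^\perp>0$, and $\lambda$ has degree $mL\cdot E^\perp\ge m\kappa d/e$ by \eqref{eq:hodge}. Hence $g_*\lambda$ and $g_*(\mathcal T\otimes\lambda)$ are semistable of slope at least $md/e>4$.

The bundle $f^*\mathcal W$ is semihomogeneous for the same reason as $M'_E$, so $\mathcal W$ is semistable. It has rank $h-2m$ and degree $-2h$, where $h=h^0(N)\ge4m$. Its slope is thus at least $-4$. Therefore $g_*(\mathcal X\otimes\lambda)$ is an extension of semistable bundles of positive slope on an elliptic curve, and its $H^1$ vanishes.
\end{proof}

\begin{lemma}\label{semi}
Let $P=L$ or $P=L-N$, and let $0\le u\le n$ satisfy $P\cdot E\ge m+u+2$. Then $\bigwedge^mM_E\otimes M^{\otimes u}\otimes P$ is positive.
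\end{lemma}

\begin{proof}
Put $\mu=d/e$ and $V=L-\mu E$. Then $V$ is nef, $V^2=0$ and $V\cdot E=e$. By \eqref{eq:ME}, the bundle is filtered by semihomogeneous bundles with
\[
\delta=P+j\Bigl(\mu E-\frac V{e-1}\Bigr)-\frac{id}{d-e}E,\qquad i+j=m+u,\quad0\le i\le u.
\]
Write $N=\frac meV+\nu E+N_\perp$, with $N_\perp$ orthogonal to $V$ and $E$. Since $0\le N\le L$, we have $0\le\nu\le\mu$ and $N_\perp^2\ge-2m\mu$.

Similarly, write $\delta=\frac veV+wE+\delta_\perp$, where $\delta_\perp$ is $0$ or $-N_\perp$. As $m\le j\le e-2$,
\[
v\ge i+2-\frac j{e-1}>i+1,\qquad w\ge m\mu-2i.
\]
By (c), $2i\le2n\le m\mu/2$. Hence $vw>m\mu$, both for $i=0$ and for $i\ge1$. It follows that $\delta^2=2vw+\delta_\perp^2>0$. Since $\delta\cdot E=v>0$, the class $\delta$ is ample.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ell}]
For $k=0,1,2$, put
\[
\mathcal G_k=(\bw mM\otimes N)^{\otimes k}\otimes\bw{m'}M\otimes(L-2N).
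\]
Proposition~\ref{dec}(2) shows that $\mathcal G_0$ is positive. Suppose that $k\le1$ and that $\mathcal G_k$ is positive. Then $\mathcal K\otimes\mathcal G_k$ is positive by Lemmas~\ref{cone} and~\ref{tensor}. So is $\bigwedge^mM_E\otimes N\otimes\mathcal G_k$, by Lemma~\ref{semi} with $u=km+m'$ and $P=L-(1-k)N$; this is where $e\ge n+2$ is used. Hence $\mathcal G_{k+1}$ is positive. Finally, $\bigwedge^nM\otimes L$ is a direct summand of $\mathcal G_2$.
\end{proof}

\section{The proof of the main theorems}\label{sec:proof}

Put $q=p+2$. For $d\ge2p+3$, an elliptic curve of degree at most $q$ obstructs Property $N_p$ \cite[Theorem~4.1]{KL}. We may therefore assume that all curves have degree greater than $q$, and that $d\ge256q$. Then $L$ is globally generated by Proposition~\ref{BS}. The hypotheses of both theorems persist when $p$ is lowered. By \eqref{eq:goal}, it suffices to prove that
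\[
\mathcal G=\bw{q-1}M\otimes L
\]
is positive. Call a nonzero effective divisor \emph{small} if its degree is less than $8q$.

\subsection{Subtracting one curve}

\begin{lemma}\label{one}
Let $D_0$ be a curve of degree less than $64q$. If every small divisor $D$ satisfies $L\cdot D>q+D^2+\frac{2d}q\,D_0\cdot D$, then $\mathcal G$ is positive.
\end{lemma}

\begin{proof}
Let $\tau$ be the largest number such that $L-\tau D_0$ is nef. Then
\[
4<d/(L\cdot D_0)\le\tau\le2d/(L\cdot D_0)<2d/q.
\]
Choose an integer $s$ with $\tau/2<s\le3\tau/4$, and put $N=L-sD_0$. Then $2N-L$ is not nef and $N\ge L/4$. In particular, $N^2>4q$. A divisor satisfying \eqref{eq:BS} for $m=q$ would be small and would contradict the hypothesis. So $N$ is $(q-1)$-very ample, and Proposition~\ref{dec}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If there is no curve of degree less than $64q$, then $L$ is $(32q-1)$-very ample by Proposition~\ref{BS}. Since $16(q+2)\le32q$, Proposition~\ref{nadel} applies. Otherwise, let $D_0$ be a curve of minimal degree. Then $D^2=D_0\cdot D=0$ for every small $D$, and Lemma~\ref{one} applies.
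\end{proof}

\subsection{The lattice of small divisors}
By Theorem~\ref{main2}, we may now assume that two small divisors, possibly equal, have positive intersection. Let $b\ge1$ be the largest intersection number of two small divisors. Let $\Lambda\subset\NS(X)_{\mathbb R}$ be the span of the small divisors, and choose among them a basis $D_1,\dots,D_r$. Note that $r\le4$.

The space $\Lambda$ contains an ample class, so its orthogonal complement is negative definite. Let $L'$ be the orthogonal projection of $L$ to $\Lambda$. Then $L'\cdot D=L\cdot D$ for small $D$, and $L\cdot L'=L'^2=2\gamma d$ for some $\gamma\ge1$. In particular, $L'$ is ample, and \eqref{eq:hodge} gives
\begin{equation}\label{eq:b}
1\le\gamma b\le64\beta.
\end{equation}
The roots of $(L-xL')^2$ are $x_\pm=1\pm\sqrt{1-1/\gamma}$, and $x_-L'\le L\le x_+L'$. Put $t=x_-/3$. Then
\begin{equation}\label{eq:t}
\frac1{6\gamma}\le t\le\frac1{3\gamma},\qquad3tL'\le L\le2L',
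\end{equation}
and $L-xL'$ is not nef for $x>3t$.

\begin{lemma}\label{round}
Let $N$ be a line bundle of class $tL'+\sum a_iD_i$ with $|a_i|\le td/(640q)$. Let $0\le m\le t(q+1)$ and $0\le m'\le q$.
\begin{itemize}
\item[(i)] $N$ and $L-2N$ are ample, and $L-4N$ is not nef.
\item[(ii)] $N^2>8m$ and $(L-2N)^2>4m'$.
\item[(iii)] A nonzero effective divisor $D$ with $N\cdot D<2m$ or $(L-2N)\cdot D<2m'$ is small.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:hodge}, $D_i\le(8q/d)L$. Hence $\pm(N-tL')\le\frac t{20}L\le\frac t{10}L'$. Using \eqref{eq:t}, we get
\[
N\ge\tfrac9{10}tL'\ge\tfrac9{20}tL,\qquad L-2N\ge\tfrac3{10}L,\qquad L-4N\le L-\tfrac{18}5tL'.
\]
In particular, $N^2\ge\frac{81}{50}t^2\gamma d\ge td/4$. All assertions follow, since $m\le\frac32tq$ and $d\ge256q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Suppose first that $td<640q$. Then $d/q=O(\gamma)$ by \eqref{eq:t}, so $b+2db/q=O(\beta)$ by \eqref{eq:b}. For $C$ large, Lemma~\ref{one} applies to any small curve $D_0$.

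Now suppose that $td\ge640q$. Rounding the coordinates of $tL'$ gives a line bundle $N$ as in Lemma~\ref{round}, with $|a_i|\le1$. Thus $|N\cdot D-tL\cdot D|\le4b$ for small $D$. Put
\[
m=\max\{0,\lfloor tq-5b\rfloor\},\qquad m'=q-1-2m.
\]
Then $0\le m'\le(1-2t)q+11b$. For a small divisor $D$,
\[
N\cdot D-D^2>tq-5b,\qquad(L-2N)\cdot D-D^2>(1-2t)q+\tfrac13C\beta-9b.
\]
By \eqref{eq:b}, we have $C\beta\ge60b$ for $C$ large. Lemma~\ref{round} and Proposition~\ref{BS} then show that $N$ is $(m-1)$-very ample and that $L-2N$ is $(m'-1)$-very ample. By Proposition~\ref{dec}(2) and Lemma~\ref{tensor}, the bundle
\[
(\bw mM\otimes N)^{\otimes2}\otimes\bw{m'}M\otimes(L-2N)
\]
is positive. It has $\mathcal G$ as a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The hypothesis on $d$ says that $\beta^4\le q/C^4$, or equivalently that $\beta^3\le d/(C^4q)$. By \eqref{eq:b} and \eqref{eq:t},
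\begin{equation}\label{eq:sizes}
b^3/t=O(\beta^3),\qquad b^4/t=O(\beta^4).
\end{equation}

\emph{Step 1: rounding inside a cone.} Use the basis $D_i$ to identify $\Lambda\oplus\mathbb R$ with $\mathbb R^{r+1}$. Choose a closed orthant containing $w_0=(L',q+1)$. Let $\Gamma$ be the cone of points $(y,z)$ in this orthant such that $y\cdot E\ge z$ for every small elliptic curve $E$. It is a pointed polyhedral cone, and it contains $w_0$.

In the inequalities defining $\Gamma$, the coefficients of $y$ are integers of absolute value at most $b$, and those of $z$ are $0$ or $\pm1$. By Cramer's rule, each extremal ray contains an integral vector with $y$-coordinates $O(b^3)$ and $z$-coordinate $O(b^4)$. By Carath\'eodory's theorem, $w_0=\sum c_kg_k$ for at most five such vectors $g_k$, with $c_k\ge0$. Define
\[
(N,m)=\sum\lfloor tc_k\rfloor g_k,\qquad m'=q-1-2m.
\]
Then $N\equiv tL'+\sum a_iD_i$ with $a_i=O(b^3)$, and $0\le t(q+1)-m=O(b^4)$. For $C$ large, \eqref{eq:sizes} gives
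\[
|a_i|\le\frac{td}{640q},\qquad td\ge64q,\qquad m\ge\frac{tq}2\ge2,\qquad m'\ge0.
\]
So Lemma~\ref{round} applies, and condition (a) of Proposition~\ref{ell} holds.

\emph{Step 2: the Reider divisors.} Both $(N,m)$ and $w_0-2(N,m)$ lie in $\Gamma$. Hence every small elliptic curve $E$ satisfies
\begin{equation}\label{eq:cone}
N\cdot E\ge m,\qquad(L-2N)\cdot E\ge m'+2.
\end{equation}
Any other small divisor $D$ has a non-elliptic component or has degree greater than $2q$. In both cases $L\cdot D>q+C\beta^4$. Since $N\cdot D=tL\cdot D+O(b^4)$, we get
\[
N\cdot D-D^2-m\ge tC\beta^4-O(b^4),\qquad(L-2N)\cdot D-D^2-m'\ge\tfrac13C\beta^4-O(b^4).
\]
For $C$ large, both right-hand sides are positive by \eqref{eq:sizes}.

Together with \eqref{eq:cone}, Lemma~\ref{round} and Proposition~\ref{BS}, this shows that $L-2N$ is $(m'-1)$-very ample. It also shows that a divisor satisfying \eqref{eq:BS} is a small elliptic curve $E$ with $N\cdot E=m$. For such a curve,
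\[
q+1\le L\cdot E<8q\le\frac{td}8\le\frac{md}{4q}.
\]
Thus conditions (b) and (c) of Proposition~\ref{ell} hold with $n=q-1$, and $\mathcal G$ is positive.
\end{proof}

\section{Examples and complements}\label{sec:ex}

\begin{example}[The error term is optimal]\label{sharp}
Let $\NS(X)=\mathbb Z[H]$, with $H$ ample and $H^2=2h$. Let $L=kH$ with $k\ge3$, and put $p+2=2(k-1)h$. Then $d=k^2h$, so $d/(p+2)>k/2$ and $\beta<4h$. Every curve has degree at least
\[
2kh=p+2+2h>p+2+\beta/2.
\]

Nevertheless, $L$ fails Property $N_p$. Choose $D\in|H|$ and a general $A\in|L-H|$, and let $Z=D\cap A$, which has length $p+2$. The Koszul complex
\[
0\to\cO_X\to\cO_X(D)\oplus\cO_X(A)\to I_Z\otimes L\to0
\]
gives $h^1(I_Z\otimes L)=1$ and $h^0(I_Z\otimes L)>h^0(L-H)$. So $Z$ spans a $p$-plane that does not contain the integral curve $D$. As $|L-H|$ is basepoint-free, this plane meets $X$ only along $D$, hence in a finite scheme. Under Property $N_p$, a finite intersection with a $p$-plane has length at most $p+1$ \cite[Theorem~1.1]{EGHP}.

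The integers $h$ and $k$ are independent, so $\beta$ and $d/(p+2)$ can both be arbitrarily large. For $h=1$ we have $4d=(p+4)^2$, and $X$ contains no elliptic curve. Thus the hypothesis on non-elliptic curves in Theorem~\ref{main}(2) cannot be dropped.
\end{example}

\begin{example}
Suppose that $\NS(X)=\mathbb Z[L]\oplus\mathbb Z[E]$ for an elliptic curve $E$. A curve $D$ that is not a translate of $E$ has $D\cdot E\ge L\cdot E$, and so $L\cdot D\ge d$ by \eqref{eq:hodge}. By Theorem~\ref{main2}, for $d\ge256(p+2)$ Property $N_p$ holds exactly when $L\cdot E\ge p+3$.
\end{example}

\begin{remark}
The natural final statement would be that, for $d\ge C(p+2)$, Property $N_p$ is equivalent to $(p+1)$-very ampleness. We do not prove this. In view of Proposition~\ref{BS}, it amounts to replacing the error $C\beta$ in Theorem~\ref{main}(1) by the self-intersection of the obstructing divisor. Theorem~\ref{main}(1) leaves it open only when the minimal degree of a curve lies between $p+3$ and $p+2+C\beta$.
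\end{remark}

\end{document}
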